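\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\creg}{creg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\title[Products of ideals in quadric hypersurfaces]{A short proof that quadric hypersurfaces are universally$^*$ Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13D45}
\keywords{Linear resolution; regularity; local cohomology; universally Koszul algebra.}

\begin{document}

\begin{abstract}
By a theorem of Conca, Nguyen and Vu \cite{CNV}, products of ideals of linear forms have linear resolutions over every quadric hypersurface. We give a short proof of this theorem, and of the formula for the regularity of Tor from which they derive it. Our tool is a vanishing criterion for higher local cohomology which, unlike the approximation theorem used in \cite{CNV}, needs no bound on the degrees of generators.
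\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\dots,x_n]$ be a standard graded polynomial ring over an arbitrary field, with graded maximal ideal $\mm$, and let $R$ be a graded quotient of $S$. We write $\reg_R$ for Castelnuovo--Mumford regularity over $R$, and $\reg$ for $\reg_S$. The algebra $R$ is Koszul when its graded maximal ideal has a linear resolution over $R$. It is \emph{universally Koszul} \cite{Con} when all ideals generated by linear forms have one, and \emph{universally$^*$ Koszul} \cite{CNV} when all products of such ideals have one. Polynomial rings have the last property.

\begin{thm}[Conca--Herzog, {\cite[Theorem 3.1]{CH}}]
\label{thm_CH}
A product of $d$ nonzero ideals of $S$ generated by linear forms has regularity $d$.
\end{thm}

Other proofs of this were given by Derksen and Sidman \cite{DS} and by Conca and Tsakiris \cite{CT}. Conca, De Negri and Rossi asked in \cite[Section 5, Question 9]{CDR} whether universally Koszul implies universally$^*$ Koszul. The subject of this paper is the answer for quadrics.

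\begin{thm}[Conca--Nguyen--Vu, {\cite[Theorem 1.4]{CNV}}]
\label{thm_main}
For every quadratic form $f\neq 0$ in $S$, the ring $S/(f)$ is universally$^*$ Koszul.
\end{thm}

Conca, Nguyen and Vu prove more. They define the Chardin mixed regularity
\[
\creg_S(M,N)=\sup_{i\ge 0}\{\reg \Tor_i^S(M,N)-i\}
\]
and show that $\creg_S(S/I,S/(f))=\reg S/I+\reg S/(f)$ whenever $I$ is a product of $d$ ideals of linear forms and $f\ne0$ is a form of any positive degree. We reprove this as well, in Theorem \ref{thm_general}. As in \cite{CNV}, everything comes down to the inequality
\begin{equation}
\label{eq_key}
\reg \bigl((I:f)/I\bigr)\le d-1.
\end{equation}

The only earlier proof of \eqref{eq_key} that we know is the one in \cite{CNV}. It first generalizes the approximation systems of \cite{DS}. These bound the regularity of a module in terms of the degrees of its generators, which are not known in advance for $(I:f)/I$. That module is therefore filtered, the factors are embedded in other modules, and approximation is applied to the cokernels, in a simultaneous induction on two families of bounds.

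Our observation is that the generators can be replaced by $H^0_\mm$. If multiplication by each variable on a module factors through a module of regularity less than $r$, then only $H^0_\mm$ can make the regularity exceed $r$. This is Lemma \ref{lem_factor}, and its proof uses a single exact sequence. A bound on $H^0_\mm$, unlike a bound on generators, passes to submodules, so $(I:f)/I$ inherits one from $S/I$. Thus \eqref{eq_key} follows by induction on $d$ from the lemma applied to $(I:f)/I$ itself, with no filtration and no theory of approximations.

Several ideas are taken from earlier work. Comparing $I$ with the products that omit one factor, and cutting by a general linear form, go back to \cite{CH} and were made into a method in \cite{DS}. The descent of $I:f$ to a smaller polynomial ring (Lemma \ref{lem_extended}) is from \cite{CNV}. We include proofs of that lemma and of Theorem \ref{thm_CH}, so that nothing is assumed beyond the standard facts in Section \ref{sect_reg}.

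\section{Regularity and local cohomology}
\label{sect_reg}

Apart from local cohomology modules, all modules are finitely generated and graded. Maps preserve degrees. For an $R$-module $M$ one sets $\reg_R M=\sup\{j-i:\Tor^R_i(k,M)_j\ne0\}$, so that $\reg_R0=-\infty$. We freely use the inequalities for regularity along short exact sequences given by the long exact sequence of Tor. Over $S$ one has
\[
\reg M=\sup\{i+j: H^i_\mm(M)_j\ne0\}\ \ge\ a_0(M):=\sup\{j:H^0_\mm(M)_j\neq0\}.
\]
If $S'\subseteq S$ is generated by linear forms and $M'$ is an $S'$-module, then $\reg (M'\otimes_{S'}S)=\reg_{S'}M'$ by flatness.

A linear form $y$ is \emph{filter-regular} on $M$ if $0:_My$ has finite length, that is, if $y$ lies in no associated prime of $M$ other than $\mm$. When $k$ is infinite and $n\ge1$, any finite set of modules has a common filter-regular linear form $y\neq0$. For such $y$ the map $H^i_\mm(M)\to H^i_\mm(M/(0:_My))$ is surjective for $i=0$ and bijective for $i\ge1$. Hence there are exact sequences
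\begin{equation}
\label{eq_les}
H^i_\mm(M)_{j-1}\xrightarrow{\ y\ }H^i_\mm(M)_j\longrightarrow H^i_\mm(M/yM)_j\longrightarrow H^{i+1}_\mm(M)_{j-1}\qquad(i\ge0).
\end{equation}
In particular $\reg M/yM\le\reg M$. The local cohomology of $M/yM$, and so its regularity, is the same over $S$ and over the polynomial ring $S/(y)$.

Finally, let $R=S/(f)$ with $f\ne0$ a quadratic form. Every $R$-module $M$ satisfies
\begin{equation}
\label{eq_AE}
\reg_RM\le\reg M.
\end{equation}
This special case of a theorem of Avramov and Eisenbud \cite{AE} follows by induction on $i$ from the change of rings exact sequence $\Tor^S_i(k,M)_j\to\Tor^R_i(k,M)_j\to\Tor^R_{i-2}(k,M)_{j-2}$.

\section{Factorization of multiplication maps}
\label{sect_factor}

Here is the criterion announced in the introduction.

\begin{lem}
\label{lem_factor}
Let $N$ be an $S$-module and $r$ an integer. Suppose that $S_1$ is spanned by linear forms $z_1,\dots,z_m$ such that multiplication by each $z_t$ factors as
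\[
N\longrightarrow N_t\longrightarrow N(1)
\]
for some $S$-module $N_t$ with $\reg N_t\le r-1$. Then $H^i_\mm(N)_j=0$ whenever $i\ge1$ and $i+j>r$. Consequently
\[
\reg N\le\max\{r,a_0(N)\}.
\]
\end{lem}

\begin{proof}
Local cohomology commutes with field extension, so we may take $k$ infinite. We use induction on $n$. For $n=0$ there is no higher local cohomology. For $n\ge1$, choose a linear form $y\ne0$ that is filter-regular on $N$ and on all the $N_t$. The factorizations can be reduced modulo $y$, and $\reg N_t/yN_t\le r-1$. So $N/yN$ satisfies the hypothesis over $S/(y)$.

Let $i\ge1$ and $i+j>r$. By induction $H^i_\mm(N/yN)_j=0$, so by \eqref{eq_les} the map
\[
y\colon H^i_\mm(N)_{j-1}\longrightarrow H^i_\mm(N)_j
\]
is surjective. It is also zero, because $y$ is a linear combination of the $z_t$, and multiplication by $z_t$ between these two spaces factors through $H^i_\mm(N_t)_{j-1}=0$. Hence $H^i_\mm(N)_j=0$.
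\end{proof}

\begin{rem}
The closest earlier statements are \cite[Corollary 3.6]{DS} and the degree one case of \cite[Theorem 4.12]{CNV}, where the top degree of a minimal generator of $N$ appears in place of $a_0(N)$. Their hypotheses imply ours. Indeed, the maps used there are composites of an injection $\alpha\colon N\to Z$ and a surjection $\beta\colon Z\to N'$. If a linear form $z$ kills $\Coker\alpha$ and $\Ker\beta$, then multiplication by $z$ on $Z$ induces the required map $N'\to N(1)$. Derksen and Sidman removed the condition on generators for submodules of $S^l$ \cite[Corollaries 3.7 and 3.8]{DS}, but we shall need torsion modules; see Example \ref{ex_gap}.
\end{rem}

\section{Hypersurfaces}
\label{sect_hyp}

Let $V_1,\dots,V_d$ be nonzero subspaces of $S_1$, with $d\ge1$, and put
\[
I_i=(V_i),\qquad I=I_1\cdots I_d,\qquad J_i=\prod_{j\ne i}I_j,\qquad V=V_1+\dots+V_d.
\]
Let $f\ne0$ be a form of degree $p\ge1$ and $R=S/(f)$. Nothing is lost by excluding zero factors, since the results quoted in the introduction are trivial for $I=0$. Inductions on $d$ will start from the empty product $I=S$.

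Products of ideals of linear forms of $R$ lift to such products in $S$. So Theorem \ref{thm_main} is contained in the next statement, which is \cite[Theorem 5.1]{CNV}. Its first assertion gives the property called Tor-linearity in that paper.

\begin{thm}
\label{thm_quadric}
If $p=2$, then $\creg_S(S/I,R)=\reg S/I+1$, and $IR$ has a linear resolution over $R$.
\end{thm}

We obtain it from the following result, whose second part is \cite[Theorem 5.2]{CNV}.

\begin{thm}
\label{thm_general}
For every $p\ge1$ one has:
\begin{enumerate}[\quad\rm(i)]
\item $\reg\bigl((I:f)/I\bigr)\le d-1$,
\item $\creg_S(S/I,R)=\reg S/I+\reg R=d+p-2$.
\end{enumerate}
\end{thm}

We begin with the polynomial ring, where Lemma \ref{lem_factor} gives the answer at once.

\begin{proof}[Proof of Theorem \ref{thm_CH}]
We use induction on $d$, the case $d=0$ being clear. Passing to $k[V]$, we may assume that $V=S_1$. For $z\in V_i$, multiplication by $z$ on $I$ factors as $I\hookrightarrow J_i\xrightarrow{z}I(1)$, and $\reg J_i=d-1$. Since $H^0_\mm(I)=0$, Lemma \ref{lem_factor} gives $\reg I\le d$. Equality holds because $I$ is generated in degree $d$.
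\end{proof}

In particular
\begin{equation}
\label{eq_a0}
a_0(S/I)\le\reg S/I=d-1.
\end{equation}
To treat $(I:f)/I$ in the same way we must again pass to $k[V]$, although $f$ need not belong to this ring. Call an ideal of $S$ \emph{extended} if it is generated by elements of $k[V]$. By flatness, extension of ideals from $k[V]$ to $S$ commutes with finite intersections. The next lemma is \cite[Lemma 5.3]{CNV}, and the identity in its proof comes from \cite[Lemma 3.2]{CH}.

\begin{lem}
\label{lem_extended}
The ideal $I:f$ is extended.
\end{lem}

\begin{proof}
This is clear for $d=0$. Let $d\ge1$ and $P=(V)$. We claim that
\[
I=J_1\cap\dots\cap J_d\cap P^d.
\]
The claim can be checked in $k[V]$, so to prove it we may assume $P=\mm$. A form $g$ in the right-hand side has degree at least $d$ and satisfies $\mm g\subseteq\sum_iI_iJ_i=I$. Hence $g\in I$ by \eqref{eq_a0}. The other inclusion is obvious.

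It follows that $I:f$ is the intersection of the ideals $J_i:f$ and $P^d:f$. The former are extended by induction on $d$. The $P$-adic order is additive on products, so $P^d:f=P^{\max\{d-\nu,0\}}$, where $\nu$ is the order of $f$. This ideal is extended too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}]
Put $K=I:f$ and $K_i=J_i:f$.

(i) We use induction on $d$. For $d=0$ the module is zero, so let $d\ge1$. Let a prime denote intersection with $S'=k[V]$. By Lemma \ref{lem_extended} the ideals $I,J_i,K,K_i$ are extended. Hence the $S'$-modules
\[
N=K'/I'\qquad\text{and}\qquad N_i=K_i'/J_i'
\]
have the same regularities as $K/I$ and $K_i/J_i$. By induction $\reg_{S'}N_i\le d-2$. For $z\in V_i$ we have
\[
zJ_i\subseteq I\subseteq J_i\qquad\text{and hence}\qquad zK_i\subseteq K\subseteq K_i.
\]
So multiplication by $z$ on $N$ factors as $N\to N_i\xrightarrow{z}N(1)$. Moreover $N\subseteq S'/I'$, so $a_0(N)\le d-1$ by \eqref{eq_a0} applied over $S'$. The spaces $V_i$ span $S'_1$, and Lemma \ref{lem_factor} yields $\reg_{S'}N\le d-1$.

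(ii) We have $\Tor^S_0(S/I,R)=R/IR$ and $\Tor^S_1(S/I,R)\cong(K/I)(-p)$, and the other Tor modules vanish. Thus
\[
c:=\creg_S(S/I,R)=\max\{\reg R/IR,\ \reg (K/I)+p-1\}.
\]
From (i), \eqref{eq_a0} and the exact sequence
\[
0\to(K/I)(-p)\to(S/I)(-p)\xrightarrow{\ f\ }S/I\to R/IR\to0
\]
we get $\reg R/IR\le d+p-2$, and so $c\le d+p-2$.

For the opposite inequality, consider the exact sequence
\begin{equation}
\label{eq_IR}
0\to(K/I)(-p)\xrightarrow{\ f\ }I/fI\to IR\to0.
\end{equation}
Together with $0\to IR\to R\to R/IR\to0$ and $\reg R=p-1$, it gives $\reg I/fI\le\max\{c+1,p-1\}$. On the other hand, the sequence $0\to I(-p)\xrightarrow{f}I\to I/fI\to0$ shows that $\Tor^S_1(k,I/fI)$ maps onto $(I/\mm I)(-p)$, which is nonzero in degree $d+p$. Hence $\reg I/fI\ge d+p-1>p-1$, and so $c\ge d+p-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_quadric}]
The first assertion is Theorem \ref{thm_general}(ii) for $p=2$. Since $f$ is a nonzerodivisor on $S$ and on $I$, the linear resolution of $I$ over $S$ reduces modulo $f$ to a linear resolution of $I/fI$ over $R$. Thus $\reg_RI/fI=d$. By \eqref{eq_AE} and Theorem \ref{thm_general}(i), the first term of \eqref{eq_IR} has regularity at most $d+1$ over $R$. Hence $\reg_RIR\le d$. As $IR$ is generated in degree $d$, its resolution is linear.
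\end{proof}

The last example shows why we apply Lemma \ref{lem_factor} to the quotient $K/I$ rather than to the two ideals separately: the bounds $\reg I\le d$ and $\reg K\le d$ do not imply \eqref{eq_key}.

\begin{ex}
\label{ex_gap}
In $S=k[x,y]$ take $I=(x)(y)$, so that $d=2$, and $L=(x,y)^2\supseteq I$. Both ideals have regularity $2$. However $L/I\cong (S/(x))(-2)\oplus(S/(y))(-2)$ has regularity $2>d-1$.
\end{ex}

\begin{thebibliography}{9}

\bibitem{AE}
L.L. Avramov and D. Eisenbud,
\emph{Regularity of modules over a Koszul algebra}.
J. Algebra {\bf 153} (1992), 85--90.

\bibitem{Con}
A. Conca,
\emph{Universally Koszul algebras}.
Math. Ann. {\bf 317} (2000), 329--346.

\bibitem{CDR}
A. Conca, E. De Negri and M.E. Rossi,
\emph{Koszul algebras and regularity}.
In \emph{Commutative Algebra}, Springer (2013), 285--315.

\bibitem{CH}
A. Conca and J. Herzog,
\emph{Castelnuovo--Mumford regularity of products of ideals}.
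Collect. Math. {\bf 54} (2003), 137--152.

\bibitem{CNV}
A. Conca, H.D. Nguyen and T. Vu,
\emph{Products of ideals of linear forms in quadric hypersurfaces}.
Proc. Amer. Math. Soc. {\bf 147} (2019), 1867--1880. Statements are numbered as in arXiv:1706.08066.

\bibitem{CT}
A. Conca and M.C. Tsakiris,
\emph{Resolution of ideals associated to subspace arrangements}.
arXiv:1910.01955.

\bibitem{DS}
H. Derksen and J. Sidman,
\emph{Castelnuovo--Mumford regularity by approximation}.
Adv. Math. {\bf 188} (2004), 104--123.

\end{thebibliography}
\end{document}
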